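\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The rightmost particle of the branching elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population of elephant random walks indexed by a Galton--Watson tree, in which each particle remembers all the steps of its ancestors. When the memory is positive, we locate the rightmost particle up to a tight error: it follows, with a logarithmic delay, a random solution of an explicit differential equation. For the usual elephant random walk, its position has an expansion with terms $vn$, $Wn^{\gamma}$, $n^{1/3}$ and $\log n$, where $\gamma$ is explicit and the random variable $W$ has no atom. A single elephant has an almost sure limit on the scale of its fluctuations only for $p>3/4$, but the rightmost one has such a limit as soon as $p>1/2$. The results hold for general monotone nonlinear memory rules, for which the speed itself may be random.
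\end{abstract}

\noindent{\bf Keywords.} Elephant random walk, branching random walk, maximal displacement, nonlinear urn, Airy function, tightness

\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 60J80, 60G70, 60F15, 82C41

\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is one of the simplest models of motion with unbounded memory. After a first step $X_1=\pm1$, the walker picks at each time one of its past steps uniformly at random. It repeats this step with probability $p$ and reverses it otherwise. With $a=2p-1$ and $S_n=X_1+\dots+X_n$, this amounts to
\begin{equation}\label{erw}
\Pp(X_{n+1}=\pm1\mid X_1,\dots,X_n)=\frac12\Big(1\pm a\frac{S_n}{n}\Big).
\end{equation}

The behavior of one elephant is now known in great detail. It satisfies the central limit theorem if $p\le3/4$, while $S_n/n^a$ converges almost surely if $p>3/4$; see Baur and Bertoin \cite{BB}, Coletti, Gava and Sch\"utz \cite{CGS} and Bercu \cite{Ber}. Kubota and Takei \cite{KT} described the fluctuations around this random limit. Dedecker, Fan, Hu and Merlev\`ede \cite{DFHM}, whose work is our starting point, obtained rates in the central limit theorem, also for random step sizes. Murahara and Tokumitsu \cite{MT} have since found the optimal Kolmogorov rates for the usual ERW. These results measure how far the memory moves a typical walker from the classical theory.

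In this paper we ask the same question for the extreme walker of a growing population. Consider a Galton--Watson tree whose offspring number $\nu$ satisfies
\[
\nu\ge1,\qquad m=\E\nu>1,\qquad \E\nu^2<\infty .
\]
Let $(\mu_y)_{|y|\le1}$ be probability measures on $[-1,1]$. The root is at $0$, and its children make i.i.d.\ steps in $[-1,1]$. If a particle $u$ of generation $|u|=n\ge1$ is at $S_u$, its children make independent steps from $S_u$ with law $\mu_{S_u/n}$. We are interested in
\[
M_n=\max_{|u|=n}S_u .
\]
For $\mu_y(\{\pm1\})=(1\pm ay)/2$, each line of descent is the walk \eqref{erw}, and we speak of the \emph{usual branching ERW}. Other two-point laws give the nonlinear urns of Hill, Lane and Sudderth \cite{HLS}. A related model, in which the offspring numbers are remembered instead of the steps, is due to Bertoin and Mallein \cite{BM}.

Without memory, $M_n-vn+\frac3{2\theta}\log n$ is tight for suitable $v$ and $\theta$ (Addario-Berry and Reed \cite{AR}; see also A\"{\i}d\'ekon \cite{Aid}). Our main result, Theorem \ref{main}, is the counterpart of this theorem for walks with positive memory. No deterministic centering can work, and the right one is a random solution of a differential equation.

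The closest earlier results concern motions with independent but inhomogeneous increments. Fang and Zeitouni \cite{FZ} discovered that a decreasing variance $\sigma^2(t/T)$ delays branching Brownian motion by a term of order $T^{1/3}$. Its Airy coefficient was found by Nolen, Roquejoffre and Ryzhik \cite{NRR} and by Maillard and Zeitouni \cite{MZ}, who also obtained the logarithmic term and tightness. Mallein \cite{Mal} treated general steps up to $o(T^{1/3})$. A Brownian motion with a linear memory drift becomes, after division by a power of $t$, a motion with polynomially decaying variance. For such a cooling branching Brownian motion, Xie \cite{Xie} has identified the centering of the maximum and a transition at the exponent $1/3$. The threshold $1/3$ in Theorem \ref{usual} is the same phenomenon. The ERW cannot be reduced to this setting, because the whole law of a step depends on the position. Moreover, the fluctuations of $M_n$ have order $n^\gamma$, and we determine $M_n$ pathwise far below that scale. As far as we know, even the speed of the branching ERW had not been determined.

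Throughout, $c$ and $C$ are positive constants, depending only on the model, whose values may change. We write $Y_n=O_{\Pp}(1)$ if $\lim_{L\to\infty}\limsup_n\Pp(|Y_n|>L)=0$. The $\sigma$-field generated by the first $n$ generations is $\F_n$. The largest zero of the Airy function $\mathrm{Ai}$ is $-\alpha=-2.338\ldots$

\section{Law of large numbers}

For $\theta>0$ and $|y|\le1$, let
\[
\kappa(\theta,y)=\log m+\log\int e^{\theta x}\mu_y(dx).
\]
The following conditions are assumed in the whole paper.
\begin{description}
\item[(A1)] The law $\mu_y$ is stochastically nondecreasing in $y$. The function $\kappa$ is $C^\infty$ on $(0,\infty)\times[-1,1]$, and $\partial_y\kappa>0$ for $|y|<1$.
\item[(A2)] For each $y$, the equation $\theta\,\partial_\theta\kappa(\theta,y)=\kappa(\theta,y)$ has a solution $\theta(y)>0$.
\item[(A3)] The map $\Psi(y)=\kappa(\theta(y),y)/\theta(y)$ has finitely many fixed points.
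\end{description}
Condition (A1) says that the memory is positive. Condition (A2) is the standard one for branching random walks: it holds if and only if $\mu_y$ gives mass less than $1/m$ to the top of its support. It implies that $\mu_y$ is not a point mass, that $\theta(y)$ is unique and smooth, and that
\[
\Psi(y)=\min_{\theta>0}\frac{\kappa(\theta,y)}\theta=\partial_\theta\kappa(\theta(y),y)\in(-1,1),\qquad
\Psi'(y)=\frac{\partial_y\kappa(\theta(y),y)}{\theta(y)} .
\]
By the Hammersley--Kingman--Biggins theorem \cite{Big}, if all the steps have the fixed law $\mu_y$, then the maximum divided by $n$ tends to $\Psi(y)$ almost surely. This is the only result on branching random walks that we use.

\begin{theorem}\label{lln}
The sequence $M_n/n$ converges almost surely to a random variable $V$ such that $\Psi(V)=V$.
\end{theorem}

The next theorem is the analogue for the rightmost particle of the results of \cite{HLS}.

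\begin{theorem}\label{speeds}
Let $v$ be a fixed point of $\Psi$.
\begin{description}
\item[\textbf{[i]}] If $\Psi'(v)>1$, then $\Pp(V=v)=0$.
\item[\textbf{[ii]}] If $\Psi'(v)<1$ and the laws $\mu_y$ have the same support, then $\Pp(V=v)>0$.
\end{description}
\end{theorem}

If $\kappa$ is concave in $y$, so is $\Psi$. Since $\Psi(-1)>-1$ and $\Psi(1)<1$, there is then exactly one fixed point $v$, and $\Psi'(v)<1$. This covers the usual branching ERW, for which (A1)--(A2) mean $1/2<p<1/m$. It also covers steps $\pm Z$ with an independent random size $Z\in(0,1]$ and a sign chosen as in \eqref{erw}; if $Z$ has no atom, every $m>1$ is allowed.

On the other hand, suppose that the elephant recalls three steps and follows their majority with probability $p\in(5/6,1)$. As $m\downarrow1$, $\Psi$ tends in $C^1$ to $a(3y-y^3)/2$, which has two stable fixed points. So $V$ is not deterministic when $m$ is close to $1$.

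\section{Position of the rightmost particle}

\subsection{The usual branching elephant random walk}

Let $1/2<p<1/m$, and let $v$ be the solution in $(0,1)$ of
\begin{equation}\label{vdef}
\frac{1+v}2\log\frac{1+v}{1+av}+\frac{1-v}2\log\frac{1-v}{1-av}=\log m .
\end{equation}
Set
\[
\theta=\operatorname{artanh}v-\operatorname{artanh}(av),\qquad
\gamma=\frac{a(1-a)v}{(1-a^2v^2)\,\theta},\qquad
B=\alpha\Big(\frac{\gamma^2(1-v^2)}{2\theta}\Big)^{1/3}.
\]

\begin{theorem}\label{usual}
There is a real random variable $W$, whose law has no atom, with the following properties.
\begin{description}
\item[\textbf{[i]}] If $\gamma\le1/2$ and $\gamma\ne1/3$, then
\[
M_n=vn+Wn^\gamma-\frac{3B}{1-3\gamma}\,n^{1/3}-\frac{\log n}\theta+O_{\Pp}(1).
\]
\item[\textbf{[ii]}] If $\gamma=1/3$, then
\[
M_n=vn-Bn^{1/3}\log n+Wn^{1/3}-\frac{\log n}\theta+O_{\Pp}(1).
\]
\item[\textbf{[iii]}] If $\gamma>1/2$, then
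\[
M_n=vn+Wn^\gamma+\frac{3B}{3\gamma-1}\,n^{1/3}+O(n^{2\gamma-1})\quad\text{a.s.}
\]
\end{description}
In \textup{[i]} and \textup{[ii]} the remainder is also $O(\log n)$ almost surely.
\end{theorem}

In particular, no deterministic centering makes $M_n$ tight, however close $p$ is to $1/2$. As $m$ increases from $1$ to $1/p$, the speed $v$ increases from $0$ to $1$. Since
\[
\frac a\gamma=\frac1{1-a}\int_a^1\frac{1-a^2v^2}{1-s^2v^2}\,ds,
\]
the exponent $\gamma$ then decreases from $2p-1$ to $0$. Hence the main correction to $vn$ is always deterministic if $p\le2/3$. If $p>2/3$, it is random exactly when $m$ is below a critical value.

\subsection{General memory rules}

Let $\sigma^2(y)=\partial^2_\theta\kappa(\theta(y),y)$ and
\[
B(y)=\frac{\alpha}{\theta(y)}\Big(\frac{\sigma^2(y)}2\big[\theta(y)\Psi'(y)+\theta'(y)(\Psi(y)-y)\big]^2\Big)^{1/3}.
\]
We consider the differential equation
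\begin{equation}\label{ode}
\ell'(t)=\Psi\Big(\frac{\ell(t)}t\Big)-B\Big(\frac{\ell(t)}t\Big)\,t^{-2/3}.
\end{equation}
Solutions need only be defined for large $t$, and we identify those that agree for large $t$.

\begin{theorem}\label{main}
There is a random solution $\ell_*$ of \eqref{ode} such that
\[
M_n=\ell_*(n)-\frac{\log n}{\theta(\ell_*(n)/n)}+O_{\Pp}(1),
\qquad\text{and}\qquad M_n=\ell_*(n)+O(\log n)\quad\text{a.s.}
\]
\end{theorem}

\begin{theorem}\label{atom}
For each deterministic solution $\ell$ of \eqref{ode}, we have $\Pp(\ell_*=\ell)=0$.
\end{theorem}

Theorem \ref{main} gives a tight error also in case [iii] of Theorem \ref{usual}, and at fixed points where $\Psi'=1$. For any fixed point with $\gamma=\Psi'(v)<1$, the proof in Section \ref{last} gives the expansions of Theorem \ref{usual} on $\{V=v\}$, with $\theta=\theta(v)$ and $B=B(v)$.

Equation \eqref{ode} may be understood as follows. At time $t$, a particle at distance $z$ behind the leader has a drift which is smaller by an amount of order $z/t$. This acts as a linear potential, whose Airy ground state costs $Bt^{-2/3}$ per step. A bounded gain made at time $s$ is remembered, and is multiplied by $(t/s)^\gamma$ at time $t$. The variable $W$ collects these gains.

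\begin{Rem}
We prove that the remainder is tight, not that it converges in law. Negative memory is not treated. Neither is the random step size model of \cite{DFHM}, where only the signs are remembered, so that the position alone does not determine the law of the next step.
\end{Rem}

\section{Preliminary considerations and lemmas}\label{prel}

We shall attach to each generation an upper front and a lower front, and compare their motion with \eqref{ode} while time is doubled. The use of sub- and supersolutions with a moving absorbing boundary comes from \cite{HNRR,NRR}, sums with Airy weights appear in \cite{RS}, and the separate treatment of the last $n^{2/3}$ generations follows \cite{MZ}.

In this section $v$ is any fixed point of $\Psi$, and $\gamma=\Psi'(v)>0$. A \emph{configuration} at time $n$ is a finite non-empty family of positions in $[-n,n]$, from which the process can be started. Two simple facts will be used several times. By (A1), moving a particle to the left moves all its descendants to the left, in a suitable coupling. Also, the number of descendants of a particle never decreases, and it increases at each generation with probability at least $\Pp(\nu\ge2)$. Hence
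\begin{equation}\label{many}
\Pp(\text{a particle has fewer than $cl$ descendants after $l$ generations})\le Ce^{-cl}.
\end{equation}

\subsection{A change of coordinates}

For a small $\eta>0$, let $\chi$ be smooth, with $\chi(t)=t$ for $|t|\le\eta$, $0\le\chi'\le1$, and $\chi'(t)=0$ for $|t|\ge2\eta$. Set
\[
\vartheta(y)=\theta(v+\chi(y-v)),\qquad \phi(y)=\int_v^y\vartheta,\qquad
R_u=|u|\,\phi\Big(\frac{S_u}{|u|}\Big),\qquad R_k^*=k\,\phi\Big(\frac{M_k}k\Big).
\]
For $\rho=\phi(y)$, define
\[
G(\rho)=\phi(y)-y\vartheta(y)+\kappa(\vartheta(y),y),\qquad
\tau^2(\rho)=\vartheta(y)^2\,\partial_\theta^2\kappa(\vartheta(y),y).
\]
Then $\vartheta G'=\partial_y\kappa+\vartheta'\cdot(\partial_\theta\kappa-y)$. The last term vanishes for $|y-v|\ge2\eta$, and it is $O(\eta)$ elsewhere because $\partial_\theta\kappa(\theta(v),v)=v$. So, for small $\eta$, $G$ is nondecreasing and $G'>0$ in a neighborhood of $J=\phi([v-\eta,v+\eta])$. Thus, for some $\gamma_0>0$,
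\begin{equation}\label{G}
G(0)=0,\qquad G'(0)=\gamma,\qquad G(\rho)-G(\rho')\ge\gamma_0(\rho-\rho')\quad(\rho\in J,\ \rho'\le\rho).
\end{equation}
As long as $r(t)/t\in J$, the substitution $r(t)=t\phi(\ell(t)/t)$ turns \eqref{ode} into
\begin{equation}\label{oder}
r'=G(r/t)-\beta(r/t)\,t^{-2/3},\qquad \beta=\alpha\,(\tau^2G'^2/2)^{1/3}.
\end{equation}
In this equation only, we continue $G$ affinely and $\beta$ by constants outside $J$. A \emph{curve} is a solution of \eqref{oder} on $[t_0,\infty)$, where $t_0$ is a large constant. Exactly one curve passes through each point. By Gronwall's lemma, two distinct curves satisfy
\begin{equation}\label{sep}
\Big(\frac ts\Big)^{\gamma_0/2}\le\frac{r(t)-\tilde r(t)}{r(s)-\tilde r(s)}\le\Big(\frac ts\Big)^{C}\qquad(t_0\le s\le t),
\end{equation}
and every curve satisfies
\begin{equation}\label{gron}
|r(t)|\le C(|r(s)|+s^{1/3})\qquad(s/8\le t\le8s).
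\end{equation}
Fix $\eta_0>0$ with $[-3\eta_0,3\eta_0]\subset J$. A curve is \emph{central} on an interval if $|r(t)|\le\eta_0t$ there.

\subsection{Test functions}

Let $n$ be large, and let $r$ be a curve with $|r(t)|\le2\eta_0t$ on $[n,N]$. We define a barrier $(r_k)_{n\le k\le N}$, a scale $b_k$ and a profile $h$ in two situations. In both, $\rho_k=r_k/k$ belongs to $J$.

\smallskip
\noindent\emph{1) Long window: $3n/2\le N\le4n$.} We take
\[
r_k=r(k),\qquad b_k^3=\frac{2G'(\rho_k)}{k\,\tau^2(\rho_k)},\qquad h(x)=\mathrm{Ai}(x-\alpha).
\]
\emph{2) Short window: $N^{2/3}/2\le N-n\le N^{2/3}$.} With a large constant $j_0$ and $j=N-k+j_0$, we take
\[
r_k=r(k)+\frac32\log\frac{j}{N-n+j_0},\qquad \tau^2(\rho_N)\,b_k^2=\frac1j+\iota N^{-2/3},\qquad h(x)=xe^{-x^2/2}.
\]
Here $\iota=0$ for the function $H^+$ below, and $\iota=1$ for $H^-$. Note that $r_n=r(n)$ and $r_N=r(N)-\log N+O(1)$.

\smallskip
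Write $r_{k+1}-r_k=G(\rho_k)-\lambda_k$. By \eqref{oder}, we have in the two cases respectively
\begin{equation}\label{lam}
\lambda_k=\tfrac12\alpha\,\tau^2(\rho_k)b_k^2+O(1/k),\qquad\qquad
\lambda_k=\frac3{2j}+O(j^{-2}+N^{-2/3}).
\end{equation}

The \emph{depth} of a particle is $z_u=r_{|u|}-R_u$. Consider a particle of generation $k$ at depth $z\ge0$, and let $\phi(y)=\rho_k-z/k$. The second derivatives of $(t,s)\mapsto t\phi(s/t)$ are $O(1/t)$. So a child making the step $X$ has depth $z+\zeta$, where
\[
\zeta=G(\rho_k)-\lambda_k-\phi(y)+y\vartheta(y)-\vartheta(y)X+O(1/k).
\]
In particular $|\zeta|\le D$ for a constant $D\ge1$. For $f$ defined on $[-D,\infty)$, let
\[
\T_kf(z)=m\,\E[e^{-\zeta}f(z+\zeta)]=w\,\widehat\E f(z+\zeta),\qquad w=m\,\E e^{-\zeta},
\]
where $\widehat\E$ refers to the law tilted by $e^{-\zeta}$. Thus $e^{-z}\T_kf(z)$ is the mean of the sum of $e^{-z_u}f(z_u)$ over the children. From the definition of $G$, and since $\vartheta\,\partial_\theta\kappa=\kappa$ when $\phi(y)\in J$, we get
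\begin{equation}\label{step}
\begin{gathered}
\log w=\lambda_k+G(\rho_k-z/k)-G(\rho_k)+O(1/k),\qquad \widehat\E\zeta^2\ge c,\\
|\widehat\E\zeta|+|\widehat\E\zeta^2-\tau^2(\rho_k)|\le C\big(|\lambda_k|+(1+z)/k\big).
\end{gathered}
\end{equation}
Inequalities involving $\T_k$ are meant at the depths $z\ge0$ which correspond to a position in $[-k,k]$.

\begin{lemma}\label{test}
There are constants $j_0,K$ and a smooth positive function $g$ on $[-1,\infty)$, equal to $e^{-x}$ for $x\ge1$, such that the following holds for large $n$, in both windows. Let
\[
H_k(z)=b_k^{-1}h(b_kz),\qquad \Gamma_k(z)=Kg(b_kz)-e^{-z/2},\qquad H_k^\pm=H_k\pm\Gamma_k .
\]
Then $\Gamma_k(z)\ge e^{-b_kz}$ for $z\ge-D$. On $[-D,0]$ we have $H_k^+\ge1$ and $H_k^-\le0$. For $z\ge0$,
\[
\T_kH_{k+1}^+\le(1+\delta_k)H_k^+-ce^{-z/2},\qquad \T_kH^-_{k+1}\ge(1-\delta_k)H_k^-,
\]
where $0\le\delta_k\le1/2$ and $\sum_{k=n}^{N-1}\delta_k\le C$.
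\end{lemma}

\noindent\emph{Proof.}
Write $b=b_k$, $x=bz$ and $\epsilon=b_{k+1}/b_k-1$. The constants in this proof do not depend on $j_0$, and $b$ is as small as we wish if $j_0$ and $n$ are large. In a long window $\epsilon=O(1/k)$. In a short window $\epsilon=1/(2j^2s)+O(j^{-2})$, where $s=1/j+\iota N^{-2/3}$ is of order $1/j$. Hence, in both cases,
\begin{equation}\label{scales}
|\lambda_k|+|\epsilon|\le Cb^2,\qquad 1/k\le Cb^3,\qquad \epsilon x+\gamma_0z/k\ge cb^2x .
\end{equation}
In particular $z/k\le Cb^2x$. For a smooth $\psi$, Taylor's formula and \eqref{step} give
\begin{multline}\label{taylor}
\T_k[\psi(b_{k+1}\,\cdot)](z)=\psi(x)+\tfrac12\tau^2(\rho_k)b^2\psi''(x)+\epsilon x\psi'(x)\\
+\big(\lambda_k-G'(\rho_k)z/k\big)\psi(x)+O(b^3e^{-x}),
\end{multline}
uniformly for $x$ in bounded sets. For $\psi=h$ this is uniform in $x\ge0$. Indeed $w$ is bounded, the errors in the coefficients grow polynomially in $x$, and $h$ and its derivatives decay faster than any exponential.

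\smallskip
\emph{\textbf{a)} Control of $H_k$.} In a long window, $h''=(x-\alpha)h$ and $G'(\rho_k)z/k=\frac12\tau^2(\rho_k)b^2x$. So \eqref{lam} and \eqref{taylor} give $\T_kH_{k+1}=H_k+O(b^2e^{-x})$.

In a short window, $h''=(x^2-3)h$ and $xh'-h=-x^2h$. Moreover $\tau^2(\rho_k)b^2=s+O(b^3)$, because $|\rho_k-\rho_N|\le Cj/N\le Cb$. Taking into account the factor $b_{k+1}^{-1}=b^{-1}(1+\epsilon)^{-1}$, we find
\[
\T_kH_{k+1}=H_k\Big[1+\Big(\frac s2-\frac1{2j^2s}\Big)x^2-G'(\rho_k)\frac zk+O(N^{-2/3})\Big]+O(b^2e^{-x}).
\]
The coefficient of $x^2$ is $0$ if $\iota=0$, and it is at least $N^{-2/3}/2$ if $\iota=1$. Also $0\le G'(\rho_k)z/k\le CxN^{-2/3}$, and $x^2/2-Cx$ is bounded below. Let $\delta=0$ in a long window and $\delta=CN^{-2/3}$ in a short one. For a constant $C_1$, we have $\delta\le C_1b^2$ and
\begin{equation}\label{Hmain}
\T_kH_{k+1}\le(1+\delta)H_k+C_1b^2e^{-x},\qquad \T_kH_{k+1}\ge(1-\delta)H_k-C_1b^2e^{-x},
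\end{equation}
for the scales used in $H^+$ and in $H^-$ respectively.

\smallskip
\emph{\textbf{b)} Control of $\Gamma_k$.} Choose $g$ with $g(0)=1$ and $g''(0)$ very negative. We claim that
\begin{equation}\label{gineq}
\T_k[g(b_{k+1}\,\cdot)](z)\le\big(1-(C_1+2)b^2\big)g(x)+Cb^2h(x).
\end{equation}
On a small interval $0\le x\le x_0$, this follows from \eqref{scales}, \eqref{taylor} and the choice of $g''(0)$. For $x\ge2$, by \eqref{G}, \eqref{step} and \eqref{scales}, the left-hand side is at most $e^{-x}\exp(Cb^2+Cb^3x-cb^2x)$. This proves \eqref{gineq} for $x$ above a constant $x_1$. On $[x_0,x_1]$, $h$ is bounded below, and \eqref{taylor} suffices.

Next, $e^{-\zeta/2}\ge1-\zeta/2+c\zeta^2$. Hence \eqref{step} gives
\[
\T_k[e^{-\,\cdot/2}](z)\ge\big(1+c-Cb^2(1+x)\big)e^{-z/2}\ge(1+c)e^{-z/2}-Cb^2e^{-x}.
\]
For a large $K$, the last two inequalities imply
\begin{equation}\label{corr}
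\T_k\Gamma_{k+1}\le\big(1-(C_1+1)b^2\big)\Gamma_k-C_1b^2e^{-x}-ce^{-z/2}+C_2b^3H_k .
\end{equation}
Since $-C\le H_k\le0$ on $[-D,0]$, a large $K$ also gives the first assertions of the lemma. Finally, make $b$ so small that $C_2b\le1$, and set $\delta_k=\delta+C_2b^3\le(C_1+1)b^2$. Adding \eqref{corr} to the first inequality of \eqref{Hmain}, and subtracting it from the second, we get the two required bounds. In both windows $\sum_k\delta_k\le C$. \hfill\qed

\medskip
From the definitions, for $z\ge-D$,
\begin{equation}\label{Hup}
H_k^\pm(z)\le C\min(1+z_+,\,n^{1/3}).
\end{equation}
Now suppose that the window is long, or that $k=n$. Then $b_k$ is of order $k^{-1/3}$. So for each $A>0$ there are $c_A,z_A>0$ such that
\begin{equation}\label{Hlow}
H_k^+(z)\ge c_A(1+z)\ \text{ on }[0,Ak^{1/3}],\qquad H_k^-(z)\ge c_A(1+z)\ \text{ on }[z_A,Ak^{1/3}].
\end{equation}
In a long window we may also assume that $H_k^-\ge H_k^+/2$ on the last interval.

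\subsection{Moments}

Start at time $n$ from a configuration with non-negative depths. Let $\A_k$ be the set of particles of generation $k$ whose line of descent has non-negative depth at all times in $[n,k]$. Put
\[
Z_k=\sum e^{-z_u}H_k^+(z_u),\qquad Z_k^-=\sum_{u\in\A_k}e^{-z_u}\big(H_k^-(z_u)\big)_+ ,
\]
where the first sum is over $\A_n$ if $k=n$, and over all the children of $\A_{k-1}$ if $k>n$.

\begin{lemma}\label{mom}
In both windows, for $t>0$,
\[
\E Z_k\le CZ_n,\qquad \Pp\big(\max_kZ_k\ge t\big)\le CZ_n/t,\qquad \E Z_N^2\le C(Z_n+Z_n^2),\qquad \E Z_N^-\ge cZ_n^- .
\]
\end{lemma}

\noindent\emph{Proof.}
Let $\Sigma_k=\sum_{\A_k}e^{-3z_u/2}$ and $\pi_k=\prod_{i=n}^{k-1}(1+\delta_i)^{-1}\in[c,1]$. By Lemma \ref{test},
\[
\E[\pi_{k+1}Z_{k+1}\mid\F_k]\le\pi_kZ_k-c\Sigma_k .
\]
This gives the first two bounds, and also $\sum_{k<N}\E\Sigma_k\le CZ_n$. Different particles reproduce independently and $\E\nu^2<\infty$. Thus, by \eqref{Hup},
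\[
\mathrm{Var}(Z_{k+1}\mid\F_k)\le C\sum_{\A_k}(1+z_u)^2e^{-2z_u}\le C\Sigma_k .
\]
Doob's decomposition gives $0\le\pi_NZ_N\le Z_n+\mathcal M_N$, with a martingale $\mathcal M$ such that $\E\mathcal M_N^2\le CZ_n$. This is the third bound. Finally $(H^-_{k+1})_+\mathbf 1_{[0,\infty)}\ge\max(H^-_{k+1},0)$ on $[-D,\infty)$, so that $\E[Z^-_{k+1}\mid\F_k]\ge(1-\delta_k)Z_k^-$. \hfill\qed

\medskip
The next lemma shows that only depths of order $k^{1/3}$ matter. Let
\[
Y_k=\sum_{u\in\A_k}e^{-z_u}\sqrt{z_u+2D},\qquad
Q_k^A=\sum_{u\in\A_k}(1+z_u)e^{-z_u}\mathbf 1_{\{z_u\le Ak^{1/3}\}} .
\]

\begin{lemma}\label{relax}
There is a constant $A_0$ such that, in a long window,
\[
\E Y_N\le e^{-cn^{1/3}}Y_n+Cn^{-1/6}Z_n,\qquad
\E\big[Y_N;\ \max_kQ_k^{A_0}\le1\big]\le e^{-cn^{1/3}}Y_n+Cn^{-1/6}.
\]
\end{lemma}

\noindent\emph{Proof.}
Let $f(z)=\sqrt{z+2D}$. Since $\sqrt{1+t}\le1+t/2-ct^2$ for $|t|\le1/2$, \eqref{G} and \eqref{step} give
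\[
\T_kf(z)\le f(z)\exp\big(Ck^{-2/3}-\gamma_0z/k-c(1+z)^{-2}\big).
\]
For a large $A_0$, the exponent is at most $-2k^{-2/3}$ unless $k^{1/3}/A_0\le z\le A_0k^{1/3}$. In this range $f(z)\le Ck^{-1/6}(1+z)$. Therefore
\[
\E[Y_{k+1}\mid\F_k]\le(1-k^{-2/3})Y_k+Ck^{-5/6}Q_k^{A_0}.
\]
By \eqref{Hlow} and Lemma \ref{mom}, $\E Q_k^{A_0}\le CZ_n$, and the first bound follows by iteration. For the second, multiply by the indicator of $\{\max_{i\le k}Q_i^{A_0}\le1\}$ before iterating. \hfill\qed

\begin{lemma}\label{count}
There is $A\ge A_0$ with the following property. Let $\Xi=Q_N^A$ in a long window and $\Xi=Z_N^-$ in a short one. For large $n$, if the initial configuration is one particle at depth $z\in[z_A,An^{1/3}]$, then
\[
\E\,\Xi\ge c(1+z)e^{-z},\qquad \E\,\Xi^2\le C(1+z)e^{-z}.
\]
In a short window, $\Xi>0$ implies $R_N^*\ge r(N)-\log N-C$.
\end{lemma}

\noindent\emph{Proof.}
In a short window $b_N$ is bounded below. As $h$ decays faster than $e^{-x}$, the function $(H_N^-)_+$ vanishes for $z\ge C$. This proves the last assertion, and shows that $\Xi\le CZ_N$. We conclude by Lemma \ref{mom}, \eqref{Hup} and \eqref{Hlow}.

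In a long window, \eqref{Hup} gives $Z_N^-\le CQ_N^A+CA^{-1/2}n^{1/6}Y_N$. Also $Z_n^-\ge Z_n/2$ and $Y_n\le Cc_A^{-1}Z_n$. By Lemmas \ref{mom} and \ref{relax}, once $n$ is large in terms of $A$,
\[
cZ_n\le\E Z_N^-\le C\,\E Q_N^A+CA^{-1/2}Z_n,
\]
where $c$ and $C$ do not depend on $A$. We fix $A$ large enough to absorb the last term, which gives the first moment bound. The second follows from $\Xi\le CZ_N$. \hfill\qed

\subsection{The two fronts}

From now on $A$ is fixed. Let $q_k(z)$ be equal to $1$ for $z\le0$, to $(1+z)e^{-z}$ for $0\le z\le Ak^{1/3}$, and to $0$ for larger $z$. This function is nonincreasing. Set
\[
Q_k(s)=\sum_{|u|=k}q_k(s-R_u),\qquad
U_k(s)=k^{1/6}\sum_{|u|=k}e^{R_u-s}\sqrt{1+s-R_u}\quad(s\ge R_k^*).
\]
For $t\ge0$ we have
\begin{equation}\label{shift}
e^{-t}U_k(s)\le U_k(s+t)\le\sqrt{1+t}\;e^{-t}U_k(s).
\end{equation}
The \emph{lower front} $F_k^-$ and the \emph{upper front} $F_k^+$ are defined by
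\[
F_k^-=\max\{s:Q_k(s)\ge1\},\qquad U_k(F_k^+)=1 .
\]
Both are at least $R_k^*$, and $F_k^-\le R_k^*+Ak^{1/3}$. The lower front cannot increase when particles are removed or moved to the left. Since $q_k(z-t)\ge\min(1,e^tq_k(z)/(1+t))$, the inequality $Q_k(s)\ge c$ implies $F_k^-\ge s-C$.

\begin{lemma}\label{block}
Let $n$ be large and let $r$ be a curve which is central on $[n,N]$. The following bounds hold for every configuration at time $n$ and every $L\ge0$. If $2n\le N\le4n$:
\begin{description}
\item[(a)] if $F_n^+\le r(n)-L$, then $\Pp\big(F_N^+>r(N),\text{ or }F_k^-\ge r(k)\text{ for some }k\in[n,N]\big)\le Ce^{-cL}$;
\item[(b)] if $F_n^-\ge r(n)$ and $L\le\sqrt n$, then $\Pp\big(F_N^-<r(N)-L\big)\le Ce^{-cL}$;
\item[(c)] if $R_n^*\le r(n)$, then, for a constant $c_1>0$,
\[
\E\big[U_N(r(N));\ F_k^-<r(k)\text{ for all }k\in[n,N]\big]\le C\big(1+e^{-c_1n^{1/3}}U_n(r(n))\big).
\]
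\end{description}
If $n=N-\lfloor N^{2/3}\rfloor$:
\begin{description}
\item[(d)] if $F_n^+\le r(n)-L$, then $\Pp\big(R_N^*>r(N)-\log N+C\big)\le Ce^{-cL}$;
\item[(e)] if $F_n^-\ge r(n)$ and $L\le\sqrt n$, then $\Pp\big(R_N^*<r(N)-\log N-L\big)\le Ce^{-cL}$.
\end{description}
\end{lemma}

\noindent\emph{Proof.}
In (a) and (d), \eqref{Hup} and \eqref{shift} give $Z_n+n^{1/6}Y_n\le CU_n(r(n))\le Ce^{-L/2}$. At the first time a depth is negative we have $Z_k\ge1$, so (d) follows from Lemma \ref{mom}.

In a long window $e^{-z}H_k^+(z)\ge cq_k(z)$ for $z\ge-D$. Thus $Z_k\ge c$ at the first time $k$ such that $F_k^-\ge r(k)$, and such a time exists with probability at most $Ce^{-L/2}$. If there is none, then $\A_k$ is always the whole generation, $\max_kQ_k^{A_0}\le1$, and $U_N(r(N))\le Cn^{1/6}Y_N$. The first bound of Lemma \ref{relax} and Markov's inequality then complete (a). The second bound gives (c).

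We prove (b) and (e) together. Let $\Phi=F_N^-$ in (b) and $\Phi=R_N^*+\log N$ in (e). If $\Xi$ is built from a curve $\tilde r$ and from part of the population, then $\Xi\ge c$ implies $\Phi\ge\tilde r(N)-C$. It is enough to show that $\Pp(\Phi<r(N)-Cl)\le Ce^{-cl}$ for integers $l\in[z_A,\sqrt n]$.

Assume first that all depths are at least $2l$. Keep only the particles of depth at most $An^{1/3}$, and use the curve with $\tilde r(n)=r(n)-l$. The new depths $\tilde z_u$ lie in $[z_A,An^{1/3}]$. Since $Q_n(r(n))\ge1$, the sum $s=\sum(1+\tilde z_u)e^{-\tilde z_u}$ is at least $e^l/2$. By Lemma \ref{count} and independence, $\E\,\Xi\ge cs$ and $\mathrm{Var}\,\Xi\le Cs$. Chebyshev's inequality gives $\Pp(\Xi<cs/2)\le Ce^{-l}$, and $\tilde r(N)\ge r(N)-Cl$ by \eqref{sep}.

Assume now that some particle has depth less than $2l$, possibly negative. By \eqref{many}, except with probability $Ce^{-cl}$, it has at least $cl$ descendants at time $n+l$. All of them satisfy $R_u\ge r(n+l)-Cl$. Move them down to this level, and let $\tilde r$ be the curve which passes $z_A$ above it. By Lemma \ref{count} on the window $[n+l,N]$ and the Paley--Zygmund inequality, each of them produces $\Xi\ge c$ with probability at least $c$. They are independent, so they all fail with probability at most $e^{-cl}$. Again $\tilde r(N)\ge r(N)-Cl$. \hfill\qed

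\section{Proof of Theorem \ref{lln}}

Let $y_n=M_n/n$. Since $\nu\ge1$, we have $|y_{n+1}-y_n|\le2/n$. So the limit points of $(y_n)$ form an interval $[\underline y,\overline y]$.

Fix a small $\delta>0$ and let $k=\lfloor\delta n\rfloor$. Let $y$ be the largest point of $-1+\delta\{0,1,\dots\}$ not exceeding $\max(y_n-2\delta,-1)$. For $k$ generations, the descendants of a rightmost particle of generation $n$ satisfy $S_u/|u|\ge y$. Hence they dominate a branching random walk with steps $\mu_y$. Apply \eqref{many} with $l=\lfloor\sqrt n\rfloor$. For large $n$, each of the particles obtained starts an independent branching random walk whose maximum, over the remaining time, has mean speed at least $\Psi(y)-\delta$ with probability at least $1/2$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
y_{n+k}-y_n\ge\frac k{n+k}\big(\Psi(y_n)-y_n-C\delta\big).
\]
Suppose that $\Psi(y')>y'$. Take a small interval around $y'$ on which $\Psi-\mathrm{id}\ge c$, and $\delta$ much smaller than $c$ and than its length. Along the times $n_{i+1}=n_i+\lfloor\delta n_i\rfloor$, a late visit to this interval is followed by an exit at its upper end. After that, $y_n$ never returns more than $4\delta$ below this end. So $y'$ is not a limit point. We have shown that $\Psi(y)\le y$ on $[\underline y,\overline y]$.

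For $\theta>0$, the sequence $\exp(-\sum_{k=1}^{n-1}\kappa(\theta,y_k))\sum_{|u|=n}e^{\theta S_u}$ is a positive supermartingale by (A1). So almost surely, for each rational $\theta>0$, there is a finite $C_\theta$ such that
\[
M_n\le I_n:=C_\theta+\sum_{k=1}^{n-1}\kappa(\theta,y_k)/\theta\qquad\text{for all }n .
\]
This gives $\overline y\le\Psi(\overline y)$, and therefore $\Psi(\overline y)=\overline y$.

Assume that $\underline y<\overline y$. For infinitely many $n$, a fixed positive proportion of the $k\le n$ satisfy $y_k\le(\underline y+\overline y)/2$. Hence there is $d>0$ such that $\liminf I_n/n\le\kappa(\theta,\overline y)/\theta-d$ for all rational $\theta$ near $\theta(\overline y)$. By (A3), $\Psi(y_0)<y_0$ for all $y_0<\overline y$ close to $\overline y$. We can thus choose such a $y_0$, and a rational $\theta$ near $\theta(y_0)$, with
\[
\kappa(\theta,y_0)/\theta<y_0\qquad\text{and}\qquad\kappa(\theta,\overline y)/\theta-d<y_0 .
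\]
By the second inequality, $I_n\le ny_0$ for some $n$. Then $y_n\le y_0$, and the first inequality gives $I_{n+1}\le(n+1)y_0$. By induction $\overline y\le y_0$, a contradiction. \hfill\qed

\section{Proof of Theorem \ref{main}}

By (A3), it is enough to work on the event $\Omega_v=\{V=v\}$ for a given fixed point $v$. We use the notation of Section \ref{prel}. On $\Omega_v$ we have $F_k^-=o(k)$. Also $F_k^+=O(k)$ almost surely, because generation $k$ has $O(m^k)$ particles.

By \eqref{sep}, the flow of the curves amplifies every error. The main point is that the gap between the two fronts is nevertheless contracted.

\smallskip
\emph{\textbf{a)} One curve for each dyadic block.} Let $n_j=2^j$, with $j$ large. For an integer $i$, let $r_{j,i}$ be the curve such that $r_{j,i}(n_j)=F_{n_j}^+-i$. It is $\F_{n_j}$-measurable. We say that $i$ is \emph{reached} if $F_k^-\ge r_{j,i}(k)$ for some $k\in[n_j,n_{j+1}]$. Let $i_j$ be the largest integer which is not reached, and $r^{(j)}=r_{j,i_j}$.

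At some time of the block, $F_k^-$ lies between $r_{j,i_j+1}(k)$ and $r^{(j)}(k)$. By \eqref{sep} and \eqref{gron}, on $\Omega_v$ both curves are $o(n_j)$ on $[n_j,n_{j+2}]$. In particular they are eventually central there, and $i_j=O(n_j)$.

For $1\le L\le j^2$, put $L_i=L+C_3\log(2+|i|)$. Let $\mathcal B_j(L)$ be the event that one of the following occurs for some $i$ such that $|i|\le n_j^2$ and $r_{j,i}$ is central on $[n_j,n_{j+2}]$:
\begin{itemize}
\item $i\le-L$ and $i$ is reached;
\item $i$ is not reached and $\log U_{n_{j+1}}(r_{j,i}(n_{j+1}))>(i-c_1n_j^{1/3})_++L_i$;
\item $i$ is reached and $F^-_{n_{j+2}}<r_{j,i}(n_{j+2})-L_i$.
\end{itemize}
Condition on $\F_{n_j}$ and apply Lemma \ref{block}. The first event has probability at most $Ce^{-c|i|}$, by (a). For the second, we may assume $r_{j,i}(n_j)\ge R^*_{n_j}$. Then $U_{n_j}(r_{j,i}(n_j))\le e^{i_+}$ by \eqref{shift}, so (c) and Markov's inequality give the bound $Ce^{-L_i}$. For the third, we apply (b) at the first time $k$ at which $i$ is reached. As $2k\le n_{j+2}\le4k$, we get the bound $Ce^{-cL_i}$. If $C_3$ is large, summing over $i$ yields $\Pp(\mathcal B_j(L))\le Ce^{-cL}$.

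Let $\xi_j$ be the least integer $L\in[1,j^2]$ for which $\mathcal B_j(L)$ does not occur, with $\xi_j=j^2$ if there is none. Then $\Pp(\xi_j>L)\le Ce^{-cL}$. Fix $\omega$ with $1<\omega<\min(2,2^{\gamma_0/2})$, and set $\bar\xi_j=\sum_l\omega^{-|l-j|}\xi_l$. We have
\begin{equation}\label{xi}
\sup_j\E\bar\xi_j<\infty,\qquad \bar\xi_j=O(\log j)\ \text{ a.s.},\qquad \bar\xi_l\le\omega^{|l-j|}\bar\xi_j .
\end{equation}
In particular, $\mathcal B_j(\xi_j)$ does not occur for large $j$.

\smallskip
\emph{\textbf{b)} Control of the gap $i_j$.} The following holds on $\Omega_v$ for all large $j$. Write $e_j=\xi_j+\log(2+|i_j|)$. Since $i_j+1$ is reached, the first item gives $i_j\ge-\xi_j$. By \eqref{shift}, $U_k(s)\le e^t$ with $t\ge0$ implies $F_k^+\le s+t+\log(2+t)+1$. So the second item, for $i=i_j$, gives
\begin{equation}\label{up}
F^+_{n_{j+1}}\le r^{(j)}(n_{j+1})+(i_j-c_1n_j^{1/3})_++Ce_j .
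\end{equation}
The third item, for $i=i_j+1$, gives $r^{(j+1)}(n_{j+2})>F^-_{n_{j+2}}\ge r^{(j)}(n_{j+2})-Ce_j$. By \eqref{sep},
\begin{equation}\label{low}
r^{(j+1)}(n_{j+1})\ge r^{(j)}(n_{j+1})-Ce_j .
\end{equation}
As $i_{j+1}=F^+_{n_{j+1}}-r^{(j+1)}(n_{j+1})$, we obtain the recursion
\begin{equation}\label{rec}
-\xi_{j+1}\le i_{j+1}\le(i_j-c_1n_j^{1/3})_++C\xi_j+C\log(2+|i_j|).
\end{equation}
The last two terms are $O(j)$. So $i_j$ decreases by at least $1$ at each step as long as it exceeds $c_1n_j^{1/3}$. Once $i_j\le c_1n_j^{1/3}$, we have $i_{j+1}=O(j)$, and the inequality persists. The positive part in \eqref{up} and \eqref{rec} therefore vanishes for large $j$. Then $|i_{j+1}|\le\frac12|i_j|+C(\xi_j+\xi_{j+1})$, which gives $|i_j|\le C\bar\xi_j$ for large $j$, with a deterministic $C$.

\smallskip
\emph{\textbf{c)} The limit curve.} From \eqref{up} and \eqref{low} we now get $|r^{(j+1)}(n_{j+1})-r^{(j)}(n_{j+1})|\le C\bar\xi_j$. By \eqref{sep} and \eqref{xi}, for $l\ge j$,
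\[
|r^{(l+1)}(n_j)-r^{(l)}(n_j)|\le C(\omega2^{-\gamma_0/2})^{l-j}\,\bar\xi_j .
\]
Thus $r^{(l)}$ converges to a curve $r_*$, and $|r_*(n_j)-r^{(j)}(n_j)|\le C\bar\xi_j$. In particular $r_*(t)=o(t)$. Recall that $F^+_{n_j}=r^{(j)}(n_j)+i_j$ and $r^{(j-2)}(n_j)-Ce_{j-2}\le F_{n_j}^-<r^{(j)}(n_j)$. Hence, on $\Omega_v$ and for large $j$,
\begin{equation}\label{fronts}
|F^+_{n_j}-r_*(n_j)|+|F^-_{n_j}-r_*(n_j)|\le C\bar\xi_j .
\end{equation}

\emph{\textbf{d)} From the fronts to the maximum.} Given a large $N$, let $n=N-\lfloor N^{2/3}\rfloor$, choose $j$ with $2n_j\le n<4n_j$, and let $1\le L\le(\log N)^2$. Define four $\F_{n_j}$-measurable curves by
\[
r^+(n_j)=F_{n_j}^++L,\qquad r^-(n_j)=F^-_{n_j},\qquad \tilde r^\pm(n)=r^\pm(n)\pm L .
\]
On the event that they are central on $[n_j,N]$, apply parts (a) and (b) of Lemma \ref{block} to $r^\pm$ on $[n_j,n]$, and then parts (d) and (e) to $\tilde r^\pm$ on $[n,N]$. Except with probability $Ce^{-cL}$, we get
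\[
\tilde r^-(N)-L\le R_N^*+\log N\le\tilde r^+(N)+C .
\]
On $\Omega_v$, for large $N$, the four curves are within $C(\bar\xi_j+L)$ of $r_*$ on $[n_j,N]$, by \eqref{fronts} and \eqref{sep}. So they are indeed central, and \eqref{xi} yields
\begin{equation}\label{tight}
\limsup_{N\to\infty}\Pp\big(\Omega_v,\ |R_N^*+\log N-r_*(N)|>CL\big)\le Ce^{-cL}+C/L .
\end{equation}
With $L$ a large multiple of $\log N$, the Borel--Cantelli lemma gives $R_N^*=r_*(N)+O(\log N)$ almost surely on $\Omega_v$.

Finally, $\ell_*(t)=t\phi^{-1}(r_*(t)/t)$ solves \eqref{ode} for large $t$. Since $\phi'\ge c$, we have $M_N-\ell_*(N)=O(\log N)$ almost surely. Then
\[
R_N^*-r_*(N)=\theta(\ell_*(N)/N)\,(M_N-\ell_*(N))+O\big((\log N)^2/N\big),
\]
and the theorem follows from \eqref{tight}. \hfill\qed

\section{Proof of Theorem \ref{atom}}

Suppose that $\Pp(\Omega_v,\ r_*=r)>0$ for a fixed point $v$ and a deterministic curve $r$. Then $r(t)=o(t)$. By Theorem \ref{main}, for some $k_0$ the event
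\[
E=\Omega_v\cap\{r_*=r\}\cap\{R_k^*>r(k)-(\log k)^2\text{ for all }k\ge k_0\}
\]
has positive probability.

We first claim that there is $L_0$ with the following property. For large $n$, from any configuration with $F_n^+\le r(n)-L_0$, we have with probability at least $1/2$
\begin{equation}\label{fall}
F^+_{2^in}\le r(2^in)-\omega^iL_0\qquad\text{for all }i\ge0 .
\end{equation}
Indeed, assume this inequality for some $i$, and put $d=\omega^iL_0$. Consider the curve which is $\omega2^{-\gamma_0/2}d$ below $r$ at time $2^in$. By \eqref{sep}, it is at least $\omega d$ below $r$ at time $2^{i+1}n$. It is central between these times, because $\omega<2$. By Lemma \ref{block}(a), the inequality fails for $i+1$ with probability at most $Ce^{-cd}$. For a large $L_0$, the sum of these probabilities is at most $1/2$.

Let $E_n=\{F_n^+\le r(n)+L,\ R_n^*\le r(n)-\frac12\log n\}$. By \eqref{xi}, \eqref{fronts} and \eqref{tight}, we can fix $L$ so that $\Pp(E\cap E_n)\ge\Pp(E)/2$ for all large dyadic $n$. On $E_n$ the sum $U_n(r(n))$ is at most $e^L$, and each of its terms is at most $n^{-1/3}\sqrt{1+\log n}$. So generation $n$ can be divided into at most $K_0=2e^{L+L_0}+1$ groups, each contributing at most $e^{-L_0}$ to this sum. By \eqref{shift}, the upper front of each group is at most $r(n)-L_0$.

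The groups evolve independently. With conditional probability at least $2^{-K_0}$ they all satisfy \eqref{fall}, and then $E$ does not occur. Thus $\Pp(E\mid\F_n)\le1-2^{-K_0}$ on $E_n$. This is impossible, since $\Pp(E\mid\F_n)\to1$ almost surely on $E$. \hfill\qed

\section{Proof of Theorem \ref{speeds}}

We begin with item [i]. If two distinct curves are both $o(t)$, their difference is $t^{\gamma+o(1)}$ in absolute value, by \eqref{oder}. This is impossible if $\gamma>1$. So $r_*$ is deterministic on $\Omega_v$, and Theorem \ref{atom} gives $\Pp(\Omega_v)=0$.

For item [ii], let $s_0$ be the bottom of the common support. As $\kappa(\theta(v),v)=\theta(v)v$, we have $me^{\theta(v)(s_0-v)}<1$. Take $\eta$ small and $s_1>s_0$ close to $s_0$, so that $me^{\vartheta_0(s_1-v)}\le1$, where $\vartheta_0=\min\vartheta$.

Follow the line of first children. By Markov's inequality, with positive probability its $k$th vertex has at most $2(n+1)m^{n-k}$ descendants in generation $n$, for every $k\le n$. The support has points on both sides of $v$. Hence, given such a tree, with positive probability this line stays within distance $2$ of $vk$ up to time $n$, while all other steps of generations $2,\dots,n$ are at most $s_1$. A particle of generation $n$ which left the line after time $k$ then has $R_u\le C+\vartheta_0(n-k)(s_1-v)$. Thus $\sum_{|u|=n}e^{R_u}\le Cn^2$, so that $F_n^+\le C\log n$. Also $F_n^-\ge-C$.

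Let $\delta>0$ be small and $k$ large. Since $G(0)=0$ and $G'(0)<1$, the curve equal to $\delta k+\sqrt k$ at time $k$ is below $2\delta k$ at time $2k$. Likewise, the curve equal to $-\delta k$ at time $k$ is above $-2\delta k+\sqrt k$ at time $2k$. Both are central on $[k,2k]$. By parts (a) and (b) of Lemma \ref{block}, the inequalities $F_k^+\le\delta k$ and $F_k^-\ge-\delta k$ pass from $k$ to $2k$, except with probability $Ce^{-c\sqrt k}$. For a large $n$, they therefore hold for all $k=2^in$ with positive probability. On this event $|\phi(V)|\le\delta$, which forces $V=v$ by (A3). \hfill\qed

\section{Proof of Theorem \ref{usual}}\label{last}

Here $\kappa(\theta,y)=\log m+\log(\cosh\theta+ay\sinh\theta)$. It is concave in $y$, so $\Psi$ has a unique fixed point $v$, and $0<\Psi'(v)<1$. The law $\mu_v$ tilted by $e^{\theta(v)x}$ has mean $v$. This gives the stated value of $\theta$, as well as $v>0$ and $\sigma^2(v)=1-v^2$. The relation $\theta\,\partial_\theta\kappa=\kappa$ becomes \eqref{vdef}. From $\tanh\theta=(1-a)v/(1-av^2)$ we get $\partial_y\kappa(\theta,v)=a(1-a)v/(1-a^2v^2)$. Hence $\Psi'(v)=\gamma$ and $B(v)=B$.

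It remains to expand a solution $\ell$ of \eqref{ode} such that $\Delta(t)=\ell(t)-vt$ is $o(t)$. We have
\[
\Delta'=\gamma\Delta/t-Bt^{-2/3}+O\big(\Delta^2/t^2+t^{-4/3}\big).
\]
By Gronwall's lemma, $\Delta=O(t^{\max(\gamma,1/3)+\varepsilon})$ for each $\varepsilon>0$. Without its last term, the equation has the solution
\[
\Delta_0(t)=-\frac{3B}{1-3\gamma}\,t^{1/3}\quad(\gamma\ne1/3),\qquad \Delta_0(t)=-Bt^{1/3}\log t\quad(\gamma=1/3).
\]
The derivative of $t^{-\gamma}(\Delta-\Delta_0)$ is $O(t^{-\gamma}(\Delta^2/t^2+t^{-4/3}))$, which is integrable. So this function has a finite limit $W(\ell)$, and $\Delta=O(t^\gamma+t^{1/3}\log t)$. Integrating from $t$ to infinity, we obtain
\[
\ell(t)=vt+W(\ell)\,t^\gamma+\Delta_0(t)+O(t^{2\gamma-1})+o(1).
\]
Moreover $(\theta(\ell(t)/t)-\theta)\log t\to0$. Items [i]--[iii] now follow from Theorem \ref{main}, with $W=W(\ell_*)$.

The difference $d$ of two distinct such solutions satisfies $d'=(\gamma/t+O(t^{-1-c}))\,d$, so $t^{-\gamma}d(t)$ has a non-zero limit. Thus $W(\ell)$ determines $\ell$, and Theorem \ref{atom} shows that the law of $W$ has no atom. \hfill\qed

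\end{document}
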